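\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\om}{\omega}
\newcommand{\uo}{\underline\omega}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\hs}{\hat\sigma}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{[\![#1]\!]}
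\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title{\bf On the nonlinear asymptotic stability of crystals\\ in the Schr\"odinger--Poisson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Schr\"odinger--Poisson--Newton equations for an infinite cubic crystal with one moving ion per cell. Komech and Kopylova proved dispersion decay for their linearization at the ground state.

We prove asymptotic stability for the nonlinear equations. Every small, localized, neutral perturbation generates a global solution which returns to the ground state uniformly in space, at a power rate, and scatters in the energy norm. The ion density is assumed to have a compactly supported Fourier transform and to satisfy the Wiener and Jellium conditions, together with three conditions on the dispersion relations. We construct densities satisfying all these assumptions.

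The proof propagates a small amount of fractional regularity of the Bloch transform in $L^p$ with large $p$. It uses only measure bounds for the three-wave resonances, and a cancellation coming from the conservation of momentum.
\end{abstract}

\section{Introduction}

The rigorous theory of bulk matter started from static questions: the lower bound for the energy \cite{DL}, the thermodynamic limit for Coulomb systems \cite{LL}, and the construction of periodic ground states \cite{CLL}. The basic dynamical question is whether an infinite crystal, whose ions are free to move, relaxes to its ground state after a local disturbance. Komech and Kopylova \cite{KK1,KK2} studied this question for the Schr\"odinger--Poisson model in the linear approximation. Here we treat the nonlinear equations.

In this model the electrons are described by one wave function $\psi(x,t)$. The ion with label $n\in\Z^3$ is a classical particle of mass $M$ at the point $n+q(n,t)$, with a real charge density $\sigma$. The equations are
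\begin{equation}\label{SPN}
\begin{aligned}
i\dot\psi&=-\tfrac12\Delta\psi-e\Phi\psi,\qquad
-\Delta\Phi=\sum_{n}\sigma(x-n-q(n,t))-e|\psi|^2,\\
M\ddot q(n,t)&=-\int\na\Phi(x,t)\,\sigma(x-n-q(n,t))\,dx .
\end{aligned}
\end{equation}
Let $\Gamma^*=2\pi\Z^3$, $\Pi^*=\R^3/\Gamma^*$, $d(\xi)=\dist(\xi,\Gamma^*)$ and $\hs(\xi)=\int e^{-i\xi x}\sigma(x)dx$. We assume that
\begin{equation}\label{sig}
\hs(0)=eZ>0,\qquad \supp\hs\ \text{is compact},\qquad
|\partial^k\hs(\xi)|\le Cd(\xi)^{1-|k|},\quad 1\le|k|\le5 .
\end{equation}
In particular $\sigma(x)=O(|x|^{-4})$. Our first two conditions come from \cite{KK1}; the first is used in a uniform form.

\medskip\noindent
{\bf C1. The Wiener Condition:}\quad
$\displaystyle\sum_{\xi\in\theta+\Gamma^*,\ |\xi|\ge1}\frac{\xi\otimes\xi}{|\xi|^2}|\hs(\xi)|^2\ge c\,d(\theta)^2$ with $c>0$.

\medskip\noindent
{\bf C2. The Jellium Condition:}\quad $\hs(\xi)=0$ for $\xi\in\Gamma^*\setminus0$.

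\medskip
By C2 we have $\sum_n\sigma(x-n)\equiv eZ$, so $\psi\equiv\sqrt Z$, $\Phi\equiv0$, $q\equiv0$ is a ground state. Set
\[
\varpi=e\sqrt Z,\qquad \Omega(\xi)=\sqrt{\varpi^2+|\xi|^4/4},\qquad b(\xi)=M^{-1/2}\hs(\xi)\,\xi/|\xi| .
\]
In the Bloch transform the linearized equations become $\ddot X=-K(\theta)^2X$, see Section \ref{s2}. The vector $X$ has electron components $X_\xi$, $\xi\in\theta+\Gamma^*$, and an ion component $X_\circ\in\mathbb C^3$. The operator $K(\theta)\ge0$ is defined by
\begin{equation}\label{K}
|K(\theta)X|^2=\sum_{\xi\in\theta+\Gamma^*}\Big(\tfrac14|\xi|^4|X_\xi|^2+|E_\xi|^2\Big),\qquad E_\xi:=\varpi X_\xi+ib(\xi)\cdot X_\circ .
\end{equation}
The \emph{dispersion relations} $\om_j(\theta)$ are the eigenvalues of $\pm K(\theta)$. Each component with $\xi\notin\supp\hs$ decouples and contributes $\pm\Omega(\xi)$.

The remaining conditions concern only this linear problem. In C3 and C5 we consider the dispersion relations with $|\om_j|\le\Lambda$, where $\Lambda$ is arbitrary and the constants $C$ and $\de\in(0,1/4]$ may depend on $\Lambda$. Measures are summed over the labels of the dispersion relations.

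\medskip\noindent
{\bf C3. The Regularity Condition.} There is a closed set $S\subset\Pi^*$ containing $0$ which, for each $r\le1$, is covered by $C/r$ balls of radius $r$ and has the following property. On every ball of radius $r^C/C$ centred at distance $r$ from $S$, the eigenvalues $\om_j$ and eigenprojections $P_j$ can be chosen with derivatives up to order five bounded by $Cr^{-C}$. Moreover, $\mes\{|\det\Hess\om_j|\le r\}\le Cr^\de$.

\medskip\noindent
{\bf C4. The Decay Condition.} For every matrix entry $U(\theta,t)$ of $e^{-itK(\theta)}$ and every $\varphi\in C_0^\infty(\R^3)$,
\[
\sup_x\Big|\int e^{ix\theta}U(\theta,t)\varphi(\theta)\,d\theta\Big|=O(|t|^{-1-\de}),\qquad |t|\to\infty .
\]

\noindent
{\bf C5. The Resonance Condition.} For $\theta\ne0$ and $\om=\om_i(\theta)$ put
\[
\Theta(\eta)=\om_j(\eta)+\om_k(\theta-\eta),\qquad \uo=|\om|/(1+|\om|).
\]
Let $\cN_r$ be the set where $|\na\Theta|\le r$, or where $\eta$ or $\theta-\eta$ lies within distance $r$ of $S$. Then for all $r>0$ and all intervals $J\subset[\om-\de\uo,\om+\de\uo]$,
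\begin{align}
\uo\,\mes\{\eta:\Theta\in J,\ d(\eta)\le r\}&\le Cr^{3/2}|J|\log(2/|J|),\label{Ra}\\
\mes\{\eta\in\cN_r:\Theta\in J\}&\le Cd(\theta)^{-C}r^\de|J|\log(2/|J|).\label{Rb}
\end{align}

Condition C5 is a bound for the two-particle density of states which enters the Fermi Golden Rule. It allows resonances $\Theta=\om$, including those with $\na\Theta=0$. Our main results are the following two theorems.

\begin{theorem}\label{T1}
Let \eqref{sig} and {\rm C1--C5} hold. There exist $\ve_0,a>0$ with the following property. Suppose that $\int(|\psi(x,0)|^2-Z)dx=0$ and
\[
\ve:=\|\jb x^4(\psi(0)-\sqrt Z)\|_{H^8}+\|\jb n^4q(0)\|_{l^2}+\|\jb n^4\dot q(0)\|_{l^2}\le\ve_0 .
\]
i) The system \eqref{SPN} has a unique solution with $\psi-\sqrt Z,\ \Phi\in C(\R,H^5)$ and $q,\dot q\in C(\R,l^2)$.

\noindent ii) The solution converges to the ground state:
\[
\|\psi(t)-\sqrt Z\|_{L^\infty}+\|\Phi(t)\|_{L^\infty}+\|q(t)\|_{l^\infty}+\|\dot q(t)\|_{l^\infty}\le C\ve\jb t^{-a}.
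\]
iii) There are finite energy solutions $(\psi_\pm,\Phi_\pm,q_\pm)$ of the linearized equations such that for $\pm t\ge0$
\[
\|\na(\psi-\psi_\pm)\|_{L^2}+\|\na(\Phi-\Phi_\pm)\|_{L^2}+\|\na(q-q_\pm)\|_{l^2}+\|\dot q-\dot q_\pm\|_{l^2}\le C\ve^2\jb t^{-a}.
\]
Here $\na q$ denotes the lattice gradient.
\end{theorem}

\begin{theorem}\label{T2}
Let $e^2Z/\pi^4$ be transcendental. For every sufficiently large $M$ there is an even density $\sigma$ satisfying \eqref{sig} and {\rm C1--C5}. The corresponding infinite crystal is therefore asymptotically stable.
\end{theorem}

The compact support of $\hs$ replaces the exponential decay of $\sigma$ assumed in \cite{KK2}, so the two classes of densities are different. The densities of Theorem \ref{T2} are specially constructed, and we do not prove that C3--C5 hold generically. The exponent $a$ given by the proof is small.

\medskip
We now describe the method. The nonlinearity is quadratic, and the dispersion relations are anisotropic, have degenerate Hessians, and cross each other. Resonances with equal group velocities are present already for the free branch, since $\Omega(2\xi)=2\Omega(\xi)$ when $|\xi|^2=\varpi$. We therefore do not try to prove integrable decay for the nonlinear solution. Instead we keep its profile in a Sobolev space $W^{\al,p}$ of the quasimomentum, with $\al$ small and $\al p$ large.

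Condition C5 bounds the contribution of the times $t\sim T$ in $L^\infty$, up to a logarithm. Condition C4 gives a power gain in $L^2$ when one factor is smooth. Interpolation gives a gain in $L^p$, and this pays for the $\al$ derivatives. The bound \eqref{Ra} degenerates for long acoustic waves, and this is compensated by a cancellation which reflects the conservation of the total momentum (Lemma \ref{null}). The terms of higher order are controlled by traces on the dispersion surfaces (Lemma \ref{cherry}).

\medskip
We turn to earlier work. Linear stability of the infinite crystal was proved in \cite{KK1}. The paper \cite{KK2} gives local decay, without a rate, for the continuous spectral component of the linearized dynamics. Orbital stability of finite periodic crystals was proved in \cite{KK3,KK4}; see the survey \cite{KK5}. The results of Canc\`es and Stoltz \cite{CS} and of Lewin and Sabin \cite{LS} on infinitely many electrons involve no moving nuclei. We know of no earlier asymptotic stability theorem for the nonlinear dynamics of an infinite crystal with moving ions.

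For homogeneous media, quadratic problems are treated by normal forms \cite{Sh} and by the method of space-time resonances \cite{GMS,GNT}. The closest results concern the Euler--Poisson system \cite{Guo}, the Gross--Pitaevskii equation \cite{GNT}, the Zakharov system \cite{HPS} and Klein--Gordon systems with several speeds \cite{IP,Deng}. They all use explicit radial dispersion relations. Sharp linear decay on $\Z^3$, with applications to nonlinearities of higher degree, was obtained in \cite{Sch,CI}.

Our change of the density variable follows \cite{GNT}. Norms based on $L^p$ in the frequency are familiar from local well-posedness theory \cite{Gr}. The estimation of resonance integrals through lattice dispersion is used in kinetic theory \cite{LuS}.

\medskip
Section \ref{s2} gives the Bloch representation of \eqref{SPN}. Section \ref{s3} collects the consequences of C3--C5, and Section \ref{s4} contains the multilinear estimates. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{s5} and \ref{s6}.

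\section{The Bloch representation of the nonlinear dynamics}\label{s2}

\subsection{Reduction to a selfadjoint generator}

Fix an even $\chi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. The same letter denotes the Fourier multiplier $\chi(|\xi|)$. Fix also $a_1,a_2,a_3>0$ and set
\begin{equation}\label{w}
w(\theta)=\Big(\sum_j2a_j(1-\cos\theta_j)\Big)^{1/2}\sim d(\theta).
\end{equation}
For functions on $\R^3$ we write $f^\sharp=|\xi|\hat f$. For sequences we write $\hat q(\theta)=\sum e^{-in\theta}q(n)$ and $q^\sharp=w\hat q$.

Let $\psi=\sqrt Z(1+u)$, $u=u_1+iu_2$ and $\nu=2u_1+\chi|u|^2$. The Schr\"odinger equation becomes
\begin{align*}
\dot\nu&=-\Delta u_2+\chi\dv(u_2\na u_1-u_1\na u_2)-2e(1-\chi)(\Phi u_2),\\
\dot u_2&=\tfrac14\Delta\nu+e\Phi+e\Phi u_1-\tfrac14\Delta\chi|u|^2 .
\end{align*}
Introduce the variables
\[
X_\xi=\sqrt Z\,\hat\nu(\xi)/|\xi|,\qquad Y_\xi=\sqrt Z\,u_2^\sharp(\xi),\qquad X_\circ=\sqrt M\,\hat q(\theta),\qquad Y_\circ=\dot X_\circ .
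\]
By C2 the Poisson equation gives $\Phi^\sharp=-E_\xi+\Phi_2^\sharp$, where, with multi-indices $k$,
\begin{equation}\label{Phi2}
\Phi_2^\sharp(\xi)=-eZ\,\frac{1-\chi}{|\xi|}\,\widehat{|u|^2}(\xi)+\frac{\hs(\xi)}{|\xi|}\sum_{|k|\ge2}\frac{(-i\xi)^k}{k!}\widehat{q^k}(\xi).
\end{equation}
We expand the force on the ions in powers of $q$ and use the Poisson summation formula. This gives $\dot X=Y+F$ and $\dot Y=-K^2X+G$, where $F_\circ=0$ and
\begin{equation}\label{FG}
\begin{aligned}
F_\xi&=\sqrt Z|\xi|^{-2}\big[\chi\dv(u_2\na u_1-u_1\na u_2)-2e(1-\chi)(\Phi u_2)\big]^\sharp,\\
G_\xi&=\varpi\big[\Phi_2+\Phi u_1-\tfrac1{4e}\Delta\chi|u|^2\big]^\sharp,\\
G_\circ&=-i\sum_\xi\overline{b(\xi)}\Phi_2^\sharp(\xi)-\sum_{|k|\ge1}\frac1{k!}\widehat{q^kW_k},\qquad
\hat W_k(\theta):=i\sum_\xi(i\xi)^k\overline{b(\xi)}\Phi^\sharp(\xi).
\end{aligned}
\end{equation}
The sums run over $\xi\in\theta+\Gamma^*$. Hence $z=(KX,Y)$ satisfies
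\begin{equation}\label{z}
\dot z=-i\cK z+N(z),\qquad \cK=\begin{pmatrix}0&iK\\-iK&0\end{pmatrix},\qquad N=(KF,G).
\end{equation}
The operator $\cK(\theta)$ is selfadjoint with eigenvalues $\om_j(\theta)$. By \eqref{K}, $|b(\xi)\cdot X_\circ|\le C|KX|$ for $|\xi|\ge1$. So C1 gives
\begin{equation}\label{low}
(|\xi|+|\xi|^2)|X_\xi|+|E_\xi|+d(\theta)|X|\le C|K(\theta)X|,\qquad |\om_j(\theta)|\ge c\,d(\theta).
\end{equation}

\subsection{Structure of the nonlinearity}

A \emph{field} is a function of $\theta\in\Pi^*$ with a fixed number of components for each $\xi\in\theta+\Gamma^*$ and for the label $\circ$. Equivalently, it is a pair of vector functions on $\R^3$ and on $\Pi^*$. Whenever the size of $\xi$ matters, the label $\circ$ counts as $\xi=0$. We consider bilinear maps
\[
V(f,g)(\theta)=\int_{\Pi^*}V(\theta_1,\theta_2)[f(\theta_1),g(\theta_2)]\,d\theta_1,\qquad\theta_2=\theta-\theta_1,
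\]
and write $d=d(\theta)$ and $d_*=\min(d(\theta_1),d(\theta_2))$.

\begin{definition}
A map $V$ is a \emph{vertex} if the entries of its symbol, labelled by $(\xi,\xi_1,\xi_2)$, vanish for $|\xi-\xi_1-\xi_2|>C$, are bounded by $C/d_*$, and have derivatives up to order four bounded by $C(\jb{\xi_1}\jb{\xi_2}/dd_*)^C$. A \emph{tree} $\cT$ with $n$ leaves is an $n$-linear composition of $n-1$ vertices. A \emph{tree series} is a sum $\sum c_\cT\cT(z,\dots,z)$ in which all vertices have the same constants, and $\sum|c_\cT|\le C^n$ over the trees with $n$ leaves.
\end{definition}

Since $1/d\in L^2(\Pi^*)$, vertices are bounded on $\cH:=\jb\xi^{-4}L^2$ by Young's inequality. Hence a tree series is analytic near $0$ in $\cH$. By the method of majorants, substitutions and solutions of fixed point equations again lead to tree series.

\begin{lemma}\label{series}
The quantities $N(z)$, $\Phi_2^\sharp$ and $u_1^\sharp-\nu^\sharp/2$ are tree series in $z$, starting with quadratic terms.
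\end{lemma}
\begin{proof}
By \eqref{low}, the fields $\nu^\sharp$, $u_2^\sharp$, $q^\sharp$ and $E$ are obtained from $z$ by bounded multipliers. By \eqref{sig} and \eqref{low}, the derivatives of $K^{\pm1}$, and hence of these multipliers, are $O((\jb\xi/d)^C)$.

The products $(f^\sharp,g^\sharp)\mapsto(fg)^\sharp$ have symbols proportional to $|\xi|/(|\xi_1||\xi_2|)$ on $\R^3$ and to $w(\theta)/(w(\theta_1)w(\theta_2))$ on the lattice. The products $(f^\sharp,\hat g)\mapsto\widehat{fg}$ have symbols proportional to $1/|\xi_1|$ and $1/w(\theta_1)$. All four are vertices.

We solve $2u_1=\nu-\chi(u_1^2+u_2^2)$ for $u_1^\sharp$ by iteration. Then \eqref{Phi2} is a tree series, because $|\xi|\hs(\xi)/w(\xi)$ is bounded by C2, and the powers of $\xi$ cost only $C^{|k|}$ on $\supp\hs$. Finally, \eqref{FG} expresses $\jb\xi^2F$ and $G$ through the same products.
\end{proof}

Let $N_2$ be the symmetric vertex giving the quadratic part of $N$.

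\begin{lemma}\label{null}
Let $P,P_1,P_2$ be eigenprojections of $\cK(\theta),\cK(\theta_1),\cK(\theta_2)$ with eigenvalues $\om,\om_1,\om_2$. Then the entries of $PN_2[P_1\cdot,P_2\cdot]$ are bounded by $C(|\om|+|\om_1+\om_2|)/d_*$.
\end{lemma}
\begin{proof}
We may assume that $|\om|$ is small. Then $d\le C|\om|$, and we identify $\theta$ with its shortest representative. The term $KF$ contributes $O(|\om|/d_*)$.

It remains to pair $G$ with a unit vector $U$ such that $KU=|\om|U$. By \eqref{K}, $U_\xi=O(\om)$ for $\xi\ne\theta$, and $\varpi U_\theta+ib(\theta)\cdot U_\circ=O(\om)$. So it suffices to estimate the symbol of
\[
G_\circ+i\varpi^{-1}\overline{b(\theta)}\,G_\theta .
\]
The two terms with $\Phi_2^\sharp(\theta)$ cancel. The terms with $\Phi_2^\sharp(\xi)$, $\xi\neq\theta$, are $O(d/d_*)$ since $b(\xi)=O(d)$. The same bound holds for $(\Delta\chi|u|^2)^\sharp(\theta)$. It holds for $(\Phi u_1)^\sharp(\theta)$ because $z\mapsto\hat\nu$ is bounded by \eqref{low}.

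We are left with the terms $|k|=1$ in $G_\circ$. Let the two unit input eigenvectors have position parts $X$ and $X'$. Up to a constant factor, the symbol is
\[
\sum_{\xi+\xi'=\theta}\Big[\xi'\big(\overline{b(\xi')}\cdot X_\circ\big)E'_{\xi'}+\xi\big(\overline{b(\xi)}\cdot X'_\circ\big)E_\xi\Big],
\]
where $\xi\in\theta_1+\Gamma^*$ runs over a bounded set. The function $\xi\otimes b(\xi)$ is Lipschitz, and its complex conjugate is its value at $-\xi$. So, with an error $O(d/d_*)$, we may replace $\xi'\otimes\overline{b(\xi')}$ by $\xi\otimes b(\xi)$, and $\xi\otimes\overline{b(\xi)}$ by $\xi'\otimes b(\xi')$. Now use
\[
ib(\xi)\cdot X_\circ=E_\xi-\varpi X_\xi,\qquad \varpi E_\xi=(\om_1^2-|\xi|^4/4)X_\xi ,
\]
and the same identities for $X'$. The summand, multiplied by $i$, becomes
\[
\theta E_\xi(E'_{\xi'}-\varpi X'_{\xi'})-\xi X_\xi X'_{\xi'}\big[\om_2^2-\om_1^2+\tfrac14(|\xi|^4-|\xi'|^4)\big].
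\]
If $X_\xi X'_{\xi'}\ne0$, then $\om_1$ and $\om_2$ are bounded. Hence this expression is $O((d+|\om_1+\om_2|)/d_*)$ by \eqref{low}.
\end{proof}

\subsection{The normal form}

Let $\zeta=\chi\big(2(\om-\om_1-\om_2)/(\de\uo)\big)$. Define $V^0$ and $B$ by multiplying each component $PN_2[P_1\cdot,P_2\cdot]$ by
\[
\zeta\qquad\text{and}\qquad \frac{1-\zeta}{i(\om-\om_1-\om_2)},
\]
respectively. By Lemma \ref{null} the symbol of $B$ is $O(1/d_*)$, and
\begin{equation}\label{V0}
|PV^0[P_1\cdot,P_2\cdot]|\le C\,\uo\,d_*^{-1}\,\mathbf 1_{|\om-\om_1-\om_2|\le\de\uo}.
\end{equation}
Both maps are vertices. Indeed, we have applied a function of three variables to three commuting Hermitian matrices of bounded size. By \eqref{low} this function can be cut off to $|\om|\ge cd$ and to arguments of size $O(\jb{\xi_1}^2\jb{\xi_2}^2)$. It is then smooth, with polynomially bounded derivatives. Writing it as a Fourier integral and differentiating the unitary exponentials gives the required bounds.

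Set $v=z-B(z,z)$. Then $\dot v+i\cK v=V^0(z,z)+N(z)-N_2(z,z)-2B(N(z),z)$. We solve for $z$ by iteration and obtain the following.

\begin{proposition}
The difference $z-v$ is a tree series in $v$. For small solutions in $\cH$, equation \eqref{z} becomes
\begin{equation}\label{v}
\dot v=-i\cK v+V^0(v,v)+\sum c_\cT\cT(v,\dots,v),
\end{equation}
where the last sum is a tree series whose trees have at least three leaves.
\end{proposition}

\section{Dispersion relations}\label{s3}

We say that a field has \emph{frequency} $m\in\Z^3$ if it is supported in $|\xi-m|\le C$. Choose a nonnegative partition of unity $\varphi_m$ with such supports and uniformly bounded derivatives. We take $\varphi_0=1$ on the ion component and in the unit neighbourhood of $\supp\hs$, so the $\varphi_m$ commute with $\cK$.

On fields of a given frequency, $\cK(\theta)$ acts as a Hermitian matrix of bounded size. Sums over $j,k,l$ below run over the eigenvalues of these matrices. For two frequencies $m_1,m_2$ we denote by $m_-$ and $m_+$ the smaller and the larger of $\jb{m_1},\jb{m_2}$. For $T\ge1$ set
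\[
D_T(\tau)=\frac T{1+T^2\tau^2}=\frac12\int e^{it\tau-|t|/T}dt,\qquad L_T=\log(2T).
\]

\begin{lemma}
Uniformly in the frequencies and in $T,\tau,\theta$, for $g_1,g_3\ge0$,
\begin{gather}
\|\cF^{-1}e^{-it\cK}f\|_\infty\le C\jb t^{-1-\de}\|f\|_{C^2},\label{disp}\\
\sum_{j,k,l}\iint D_T\big(\tau-\om_j(\theta_1)-\om_k(\theta-\theta_1-\theta_3)-\om_l(\theta_3)\big)g_1(\theta_1)g_3(\theta_3)\,d\theta_1d\theta_3\le C\|g_1\|_2\|g_3\|_2 .\label{three}
\end{gather}
\end{lemma}
\begin{proof}
Since $\|\cF^{-1}f\|_1\le C\|f\|_{C^2}$, the bound \eqref{disp} follows from C4 for bounded frequencies, and from stationary phase for large ones.

In \eqref{three} we majorize the sum over $k$ by the trace of $\varphi D_T(\tau-\om_j-\cK-\om_l)$, where $\varphi$ is a sum of boundedly many $\varphi_m$. We obtain
\[
\frac12\sum_{j,l}\int e^{it\tau-|t|/T}\big[(g_1e^{-it\om_j})*\operatorname{tr}(\varphi e^{-it\cK})*(g_3e^{-it\om_l})\big](\theta)\,dt .
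\]
By Parseval's identity and \eqref{disp}, the convolution is $O(\jb t^{-1-\de}\|g_1\|_2\|g_3\|_2)$.
\end{proof}

\begin{lemma}\label{res}
Let $\Theta$ be formed from the frequencies $m_1,m_2$, and let $\om$ be an eigenvalue of $\cK(\theta)$ at frequency $m_1+m_2$. Put $W=\{\eta:|\Theta-\om|\le\de\uo\}$. There is $C_0$ such that, uniformly in $\tau$,
\begin{align}
\sum_{j,k}\int D_T(\tau-\Theta)\,d_*^{-13/10}d\eta&\le C/m_+\qquad\text{if } m_+\ge C_0m_-,\label{hl}\\
\uo\sum_{j,k}\int_WD_T(\tau-\Theta)\,d_*^{-13/10}d\eta&\le CL_T\,m_-^2/m_+,\label{ra}\\
\sum_{j,k}\int_{W\cap\cN_r}D_T(\tau-\Theta)\,d\eta&\le CL_T\,(m_+/d)^Cr^\de,\qquad r\le1 .\label{rb}
\end{align}
\end{lemma}
\begin{proof}
The ordered eigenvalues at frequency $m$ are Lipschitz with constant $C\jb m$. Indeed, up to sign they are singular values of the map $X\mapsto(\frac12|\xi|^2X_\xi,E_\xi)$. Its only discontinuous entry is $b(\theta)$, near $\theta=0$. To compare two points with $|\theta|\le|\theta'|$, we rotate $X_\circ$ so as to align their directions. This changes the other entries by $O(|\theta-\theta'|)$, since $b(\xi)=O(|\theta|)$ for $\xi\ne\theta$.

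Suppose that $\Theta$ is monotone in a fixed direction with slope at least $\lambda$. Then the integral of $D_T(\tau-\Theta)$ along each line in this direction is at most $\pi/\lambda$. The maximum of $d_*^{-13/10}$ on the line is integrable in the two transverse variables. The $r$-neighbourhood of $S$ projects onto a set of area $O(r)$, and $|\na\Theta|\le r$ is impossible for $r<\lambda$.

If $m_+\ge C_0m_-$, this applies with $\lambda\sim m_+$ and gives all three bounds. Now let $m_+<C_0m_-$ be large. Then $\Theta=\pm\Omega(\xi_1)\pm\Omega(\xi_2)$ with $\xi_1+\xi_2$ fixed, and we may assume that $W\neq\emptyset$. For equal signs this forces $m_1\cdot m_2=O(m_+)$, so $\lambda\sim m_+$ in the direction $m_1-m_2$. For opposite signs, convexity of $\Omega$ gives $\lambda\ge c|\xi_1+\xi_2|$ in the direction $\xi_1+\xi_2$. Moreover, $|\om|/2\le|\Theta|\le Cm_+|\xi_1+\xi_2|$ on $W$. In both cases $\lambda\ge c\uo/m_+$, which gives \eqref{ra} and \eqref{rb}.

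A bounded range of $m_+$ remains. It determines the value of $\Lambda$, and hence of $\de$, which we use from now on. In this range we split $[\om-\de\uo,\om+\de\uo]$ into intervals of length at most $1/T$ and apply C5, summing \eqref{Ra} over the dyadic values of $d_*$.
\end{proof}

\section{Multilinear estimates}\label{s4}

We work with the unknown $w^{1/10}v$. Accordingly, each vertex $V$ is replaced from now on by $w^{1/10}V(w^{-1/10}\cdot,w^{-1/10}\cdot)$. For $r\le1$ let $V_r$ be its product with a smooth cutoff which vanishes for $\min(d,d_*)\le r$ and equals $1$ for $\min(d,d_*)\ge2r$. The symbols satisfy
\begin{equation}\label{sym}
|V|\le Cd^{1/10}d_*^{-6/5},\qquad |V-V_r|\le Cr^{1/10}d_*^{-13/10}.
\end{equation}
For $V^0$ both bounds carry the factor $\uo$ and the support restriction of \eqref{V0}. For fields of frequencies $m_1,m_2$ we have
\begin{equation}\label{fix}
\|V(f,g)\|_\infty\le C\|f\|_{18}\|g\|_2,\qquad
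\|V_r(f,g)\|_2\le C(m_+/r)^C\|\cF^{-1}f\|_\infty\|g\|_2 .
\end{equation}
The first bound is H\"older's inequality with $d_*^{-13/10}\in L^{9/4}$, and it gains $r^{1/10}$ for $V-V_r$. The second holds because a function in $C_0^4(\R^6)$ has an integrable Fourier transform.

Let $\al>0$ be small, and set
\[
\gamma=\de^2/200,\qquad p=20/(\al\de),\qquad \al'=\al-3/p\ge0.96\,\al .
\]
\emph{Exponents denoted by $c$ or $C$ are positive and independent of $\al$, which is chosen last.} Let $\tau_h$ be the shift of $\xi$ and $\theta$ by $h$. Define
\[
\|f\|_{s,k}^p=\sum_m\jb m^{sp}\|\varphi_mf\|_{L^k}^p,\qquad
\|f\|_\cB^p=\|f\|_{7,p}^p+\int_{|h|\le1}\|\tau_hf-f\|_{13/2,p}^p\,\frac{dh}{|h|^{3+\al p}} .
\]
Write $l^p_s$ for the sequence space with weight $\jb m^s$. For $f\in\cB$, the norms of $\varphi_mf$ in $W^{\al,p}\subset C^{\al'}$ form a sequence in $l^p_{13/2}$.

We sum bilinear estimates over the frequencies by Young's inequality. A bound with the factor
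\[
\mathfrak m:=m_-^2m_+^{-1/2}
\]
gives a map $l^p_{13/2}\times l^p_{13/2}\to l^p_7$, and a uniform bound gives a map $l^p_s\times l^p_s\to l^p_s$ for $s>3$.

Let $\phi_T$, $T=1,2,4,\dots$, be a smooth dyadic partition of unity on $[0,\infty)$, with supports in $J_1=[-1,2]$ and $J_T=[T/2,2T]$ for $T\ge2$. For a tree $\cT$ and $\lambda\in\R$ put
\[
\cT^t(f_1,\dots,f_n)=e^{it\cK}\cT(e^{-it\cK}f_1,\dots,e^{-it\cK}f_n),\qquad
I(f_1,\dots,f_n)=\int\phi_T(t)e^{i\lambda t}\cT^t(f_1,\dots,f_n)\,dt .
\]

\begin{proposition}\label{main}
Let $\|f_j\|_\cB\le1$. For every tree, $\|\cT^t(f_1,\dots,f_n)\|_\cB\le C^n\jb t$. If $\cT=V^0$ or $n\ge3$, then, uniformly in $\lambda$,
\begin{equation}\label{mainest}
\|I(f_1,\dots,f_n)\|_\cB\le C^nT^{-\gamma\al}.
\end{equation}
\end{proposition}

We first show that, with a suitable numbering of the leaves,
\begin{equation}\label{E}
\|I(f_1,\dots,f_n)\|_{7,p}\le C^nT^{-(1+2\gamma)\al},\qquad
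\|I(f_1,\dots,f_{n-1},g)\|_{13/2,p}\le C^nT^{-\gamma\al}\|g\|_{13/2,p}.
\end{equation}
In the next two lemmas $f_1,f_2$ have frequencies $m_1,m_2$. \emph{Splitting at scale} $\epsilon$ means writing $f=f'+f''$, where $f'$ is the mollification of $f$ at that scale.

\subsection{The resonant term}

\begin{lemma}\label{quad}
For $\cT=V^0$ we have
\begin{align}
\|I(f_1,f_2)\|_\infty&\le CL_T\,m_-^2m_+^{-1}\|f_1\|_\infty\|f_2\|_\infty,\label{Q0}\\
\|I(f_1,f_2)\|_p&\le CT^{-4\gamma\al}\,\mathfrak m\,\|f_1\|_{C^{\al'}}\|f_2\|_p,\label{Q1}\\
\|I(f_1,f_2)\|_p&\le CT^{-(1+2\gamma)\al}\,\mathfrak m\,\|f_1\|_{W^{\al,p}}\|f_2\|_{W^{\al,p}}.\label{Q2}
\end{align}
If $I_r$ corresponds to $V^0_r$, then $I-I_r$ satisfies \eqref{Q0} with the additional factor $r^{1/10}$.
\end{lemma}
\begin{proof}
Expand in eigenprojections. The time integral is $O(D_T(\lambda+\om-\Theta))$, so \eqref{Q0} and the last assertion follow from \eqref{sym} and \eqref{ra}.

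\smallskip\noindent{\bf One rough factor.}
Let $\|f_1\|_{C^{\al'}}=1$, and split $f_1$ at scale $T^{-\de/4}$. Then $\|f_1'\|_{C^2}\le CT^{\de/2}$ and $\|f_1''\|_\infty\le CT^{-\al'\de/4}$. Take $r=T^{-c}$ with $c$ small. By \eqref{disp} and \eqref{fix},
\[
\|I_r(f_1',f_2)\|_2\le Cm_+^CT^{-\de/4}\|f_2\|_2 .
\]
Also $\|I(f,f_2)\|_2\le CT\|f\|_\infty\|f_2\|_2$, and the same holds for $I-I_r$. We interpolate in $f_2$ with \eqref{Q0} by the Riesz--Thorin theorem. For large $p$, the norms in $L^p$ of the operators $I_r(f_1',\cdot)$, $(I-I_r)(f_1',\cdot)$ and $I(f_1'',\cdot)$ are at most $CL_T\mathfrak m$ times
\[
T^{-\de/(2p)},\qquad T^{2/p}r^{1/20},\qquad T^{2/p-\al'\de/4},
\]
respectively. Since $\de/(2p)=5\gamma\al$ and $2/p=\al\de/10$, this gives \eqref{Q1} for small $\al$.

\smallskip\noindent{\bf Two smooth factors.}
Normalize $f_1,f_2$ in $W^{\al,p}$ and split both at scale $T^{\gamma-1}$. Then $\|f_j''\|_p\le CT^{-(1-\gamma)\al}$, so the terms containing some $f_j''$ satisfy \eqref{Q2} by \eqref{Q1} and symmetry. We claim that
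\begin{equation}\label{ss}
\|I(f_1',f_2')\|_\infty\le Cm_+^CT^{-c}.
\end{equation}
A weighted geometric mean of \eqref{ss} and \eqref{Q0} is $O(\mathfrak mT^{-c})$, which proves \eqref{Q2} for small $\al$.

To prove \eqref{ss}, let $T\geq2$, and fix $\theta$ and $\om$. Replacing $I$ by $I_r$ costs $CL_Tm_+r^{1/10}$. Next we remove $\cN_{r_1}$ by smooth cutoffs, using C3. By \eqref{rb} this costs $CL_T(m_+/r)^Cr_1^\de$, which is at most $CL_Tm_+^Cr$ if $r_1$ is a large fixed power of $r$. There remain at most $C(m_+/r)^C$ integrals
\[
\iint\phi_T(t)e^{it(\lambda+\om-\Theta)}g(\eta)\,d\eta\,dt
=\iint\frac{\phi_T(t)}{it}e^{it(\lambda+\om-\Theta)}\dv\frac{g\na\Theta}{|\na\Theta|^2}\,d\eta\,dt .
\]
Each is taken over a ball on which $\Theta$ is monotone in some direction with slope at least $cr_1$, and $\|g\|_{C^1}\le C(m_+/r)^CT^{1-\gamma}$. The time integral on the right is $O(T^{-1}D_T(\lambda+\om-\Theta))$. Hence these terms are $O((m_+/r)^CT^{-\gamma})$, and \eqref{ss} follows if $r$ is a small negative power of $T$.
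\end{proof}

Summation over the frequencies gives \eqref{E} for $\cT=V^0$.

\subsection{Terms of higher order}

For a time-dependent field $y$ let $\tilde y(\tau,\theta)=\int e^{i\tau t}y(t,\theta)dt$. We measure the traces of $\tilde y$ on all translates of the dispersion surfaces:
\[
\tn y^2=\sup\sum_l\int|\tilde y(\tau-\om_l(\eta),\theta-\eta)|^2d\eta .
\]
The supremum is over $\tau$, $\theta$ and the frequency to which the $\om_l$ belong. Clearly $\tn y\le C\sup|\tilde y|$ and $\tn y\le C\int\|y(t)\|_2dt$.

\begin{lemma}\label{cherry}
For any vertex $V$, the field $y=\phi_TV(e^{-it\cK}f_1,e^{-it\cK}f_2)$ satisfies
\begin{equation}\label{ch}
\tn y\le C\frac{m_-}{m_+}\|f_1\|_\infty\|f_2\|_\infty,\qquad
\tn y\le CT^{-1.1\al}\,\mathfrak m\,\|f_1\|_{C^{\al'}}\|f_2\|_{C^{\al'}} .
\end{equation}
For $V-V_r$ the first bound holds with the additional factor $r^{1/10}$.
\end{lemma}
\begin{proof}
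We have $|\tilde y(\tau,\theta)|\le C\sum\int D_T(\tau-\Theta)|V||f_1||f_2|d\theta_1$. By \eqref{three} and duality,
\begin{equation}\label{tr}
\tn y\le C\|g\|_2\qquad\text{if}\quad|V||f_1||f_2|\le g(\theta_1)+g(\theta_2).
\end{equation}
The first bound and the last assertion follow from \eqref{tr} if $m_+<C_0m_-$, and from \eqref{hl} otherwise.

For the second bound, normalize $f_1,f_2$ in $C^{\al'}$ and split them at scale $T^{-3/5}$. The pair $(f_1'',f_2'')$ gains $T^{-6\al'/5}\le T^{-1.1\al}$. As in the previous proof, it now suffices to show that $\tn y\le Cm_+^CT^{-c}$ when one factor, say the first, is $f_1'$ and the other is bounded.

Replacing $V$ by $V_r$ costs $Cr^{1/10}$. Next we remove smoothly from each $P_jf_1'$ the region where $\dist(\theta_1,S)$ or $|\det\Hess\om_j|$ is less than $r^{4/\de}$. By C3 and \eqref{tr} this costs $Cr^{-6/5}r^2$. The rest of $\cF^{-1}e^{-it\cK}f_1'$ is a sum of at most $C(m_+/r)^C$ integrals
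\[
\int e^{i(x\theta-t\om_j(\theta))}g(\theta)\,d\theta,\qquad |\partial^kg|\le C(m_+/r)^CT^{3|k|/5},\quad|k|\le4 .
\]
Each is taken over a ball on which $\na\om_j$ has an inverse with Lipschitz constant $C(m_+/r)^C$.

We suppress these polynomial factors for a moment. The region $|\na\om_j-x/t|\le\rho$ has measure $O(\rho^3)$. On the dyadic shell with $\rho\ge T^{-2/5}$, four integrations by parts gain $(T^{-2/5}/\rho)^4$. So each integral is $O(T^{-6/5})$ for $t\in J_T$.

By \eqref{fix}, the remaining part of $y$ therefore satisfies $\int\|y(t)\|_2dt\le C(m_+/r)^CT^{-1/5}$. We finish by taking for $r$ a small negative power of $T$.
\end{proof}

Now let $\cT$ have $n\ge3$ leaves. Choose a vertex at maximal distance from the root. Its arguments are two leaves, which we number $1$ and $2$, and we form $y$ as in Lemma \ref{cherry}. Write $v_j=e^{-it\cK}f_j$. The next vertex towards the root produces either $V(y,v_3)$ or $V(y,V'(v_3,v_4))$.

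Fix the frequencies. In the first case the Cauchy--Schwarz inequality bounds the time Fourier transform pointwise by
\[
C\tn y\,\|d_*^{-13/10}f_3\|_2\le C\tn y\|f_3\|_{18}.
\]
In the second case we apply it first in $\theta_3$ and then in $\theta_4$. This gives the bound
\[
C\tn y\,\big\||V||V'||f_3|\big\|_{L^2(d\theta_3d\theta_4)}\|f_4\|_2\le C\tn y\|f_3\|_{18}\|f_4\|_2 ,
\]
where we integrated first with $\theta_3+\theta_4$ fixed.

At each later vertex on the way to the root, the other argument is a tree of free waves. Its time Fourier transform is a measure, whose total variation lies in $L^{18}(d\theta)$ by the first bound in \eqref{fix}. Convolution with it preserves the pointwise bound. Finally, $|I(\theta)|$ is at most a constant times the supremum in $\tau$ of the transform at the root. Summing over the frequencies, we obtain
\begin{equation}\label{high}
\|I\|_{s,\infty}\le C^nT^{-1.1\al}\|f_1\|_\cB\|f_2\|_\cB\prod_{j\ge3}\|f_j\|_{s,18},\qquad s=7,\ 13/2 .
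\end{equation}
This proves \eqref{E} for $n\ge3$. Apart from the chosen vertex, we used only the bound $|V|\le Cd_*^{-13/10}$.

\subsection{Regularity in the quasimomentum}

\begin{proof}[Proof of Proposition \ref{main}]
We claim that for $T|h|\le1$
\begin{equation}\label{com}
\|\tau_hI(f_1,\dots,f_n)-I(f_1,\dots,f_{n-1},\tau_hf_n)\|_{13/2,\infty}\le C^nL_T^3(T|h|)^c .
\end{equation}
By \eqref{Q0} and \eqref{high} we may assume that $T|h|$ is small. Replace each vertex by $V_r$, and discard the pieces $\varphi_m$ of its arguments with $|m|>1/r$. We change one vertex at a time and use \eqref{Q0}, the first bound in \eqref{ch}, and the proof of \eqref{high}. Both terms in \eqref{com} change by at most $C^nL_Tr^{1/10}$; for the high frequencies we use the spare half power of $\jb m$.

Let $|h|\le r/2$. The shift $\tau_h$ passes down the truncated tree to the last leaf. It shifts the symbols on this path, and replaces $\cK$ by $\cK_h=\cK(\cdot+h)$ at the root and at that leaf. By the first bound in \eqref{fix}, undoing the shifts of the symbols costs $C^nT|h|r^{-C}$.

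It remains to compare the propagators. Write
\[
e^{-it\cK_h}=e^{-it\cK}(1+A_h(t)),\qquad e^{it\cK_h}=(1+A_h(t)^*)e^{it\cK}.
\]
Then $A_h(0)=0$ and $\dot A_h=-ie^{it\cK}(\cK_h-\cK)e^{-it\cK_h}$. On the truncated region, $|\dot A_h|+|\ddot A_h|\le C|h|r^{-C}$. Multiplying by $\chi(t/2T)$, we obtain for $t\in J_T$ the representation
\[
A_h(t)=\int e^{i\mu t}A_{h,\mu}\,d\mu,\qquad |A_{h,\mu}|\le CT|h|r^{-C}\min(T,|\mu|^{-1},|\mu|^{-2}).
\]
The bounds \eqref{Q0} and \eqref{high} are uniform in $\lambda$ and need no regularity of the last argument. So each factor $A_h$ gains $CL_TT|h|r^{-C}$. Taking for $r$ a small power of $T|h|$, we get \eqref{com}.

We can now estimate $\|I\|_\cB$. By the first bound in \eqref{E}, the shifts $|h|\ge T^{-1-\gamma}$ contribute $C^nT^{-\gamma\al}$. For smaller shifts we use \eqref{com} and the second bound in \eqref{E} with $g=\tau_hf_n-f_n$. Their contribution is
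\[
C^nT^{-\gamma\al}+C^nL_T^3T^{-c\gamma+(1+\gamma)\al}.
\]
This proves \eqref{mainest} for small $\al$.

At a fixed time the same truncation applies to any tree, with \eqref{fix} in place of \eqref{Q0} and \eqref{high}. It gives \eqref{com} for $\cT^t$ with the right-hand side $C^n\min(1,\jb t|h|)^c$. The bound for $\|\cT^t\|_\cB$ follows.
\end{proof}

\section{Dispersion decay}\label{s5}

In this section we prove Theorem \ref{T1}. By time reversal it suffices to consider $t\ge0$. Define the profile $f(t)=e^{it\cK}w^{1/10}v(t)$.

\medskip\noindent{\bf Initial data.}
Neutrality means that $\hat\nu(0)=0$. Hence each $\varphi_mz(0)$ is bounded and has gradient $O(d^{-C})$, with constants of norm $O(\ve)$ in $l^2_7$. So the fields $\varphi_mw^{1/10}z(0)$ are H\"older continuous with a fixed exponent, and $\|w^{1/10}z(0)\|_\cB\le C\ve$ for small $\al$. By the first assertion of Proposition \ref{main} at $t=0$, also $\|f(0)\|_\cB\le C\ve$.

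\medskip\noindent{\bf The fixed point.}
For an interval $J$, let $\|f\|_J$ be the infimum of $\int\|f_\mu\|_\cB\,d\mu$ over the representations $f(t)=\int e^{i\mu t}f_\mu\,d\mu$ valid on $J$. Let $\cZ$ be the Banach space of functions $[-1,\infty)\to\cB$ with the norm $\sup_T\|f\|_{J_T}$.

Take a term $\cT$ of \eqref{v} and $\|f_j\|_\cZ\le1$, and put $g(t)=\phi_T(t)\cT^t(f_1(t),\dots,f_n(t))$. Proposition \ref{main} is uniform in $\lambda$, so
\[
\|\tilde g(\mu)\|_\cB\le C^nT^{-\gamma\al},\qquad\|g(t)\|_\cB\le C^nT .
\]
Since $\cB$ is isomorphic to a subspace of an $L^p$ space, the Hausdorff--Young inequality gives $\|\tilde g\|_{L^p(\R,\cB)}\le C^nT^2$.

On $J=[-20T,20T]$ the primitive $\int_{-\infty}^tg$ equals $\mathbf 1_{[0,40T]}*g$. Therefore
\[
\Big\|\int_{-\infty}^tg\Big\|_J\le C\int\min(T,|\mu|^{-1})\|\tilde g(\mu)\|_\cB\,d\mu\le C^nL_TT^{-\gamma\al}.
\]
Here we used the uniform bound for $|\mu|\le T^{3p}$ and the $L^p$ bound for larger $|\mu|$. The primitive is constant for $t\ge2T$. Thus $\|\int_0^tg\|_\cZ\le C^nT^{-\gamma\al/2}$.

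This bound is summable over $T$. So for small $\ve$ the Duhamel map of \eqref{v} is a contraction in a ball of radius $C\ve$ in $\cZ$. Its fixed point has a limit $f_+$, and
\begin{equation}\label{lim}
\|f(t)\|_\cB\le C\ve,\qquad\|f(t)-f_+\|_\cB\le C\ve^2\jb t^{-\gamma\al/2}.
\end{equation}

The corresponding $v$ stays small in $\cH$, where \eqref{z} and \eqref{v} are locally well posed. Hence \eqref{z} has a global solution, and $\nu,u_2,q$ are real by uniqueness. The fields $u^\sharp,\Phi^\sharp,q^\sharp$ are continuous in time with values in $\cH$ and in $L^{18}_{\rm loc}$. Since $1/d\in L^{9/4}(\Pi^*)$, the solution belongs to the class stated in i). Conversely, any solution in that class gives $z\in C(\R,\cH)$, so it is unique.

\medskip\noindent{\bf Decay and scattering.}
Split $f(t)$ at scale $\jb t^{-\de/4}$, and truncate to $\min(d,d_*)\ge r$ and $|m|\le1/r$ with $r=\jb t^{-c}$. By \eqref{disp}, \eqref{fix} and interpolation between $L^2$ and $L^\infty$, there is $a\in(0,\gamma\al/2]$ such that
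\[
\|V(e^{-it\cK}f(t),e^{-it\cK}f(t))\|_{6,4}\le C\ve^2\jb t^{-a}
\]
for all our vertices. Every tree contains such a factor, and multiplication by $w^{-1/10}$ maps this norm into $\cH$. Hence
\begin{equation}\label{rem}
\|z-v\|_\cH+\|\Phi_2^\sharp\|_\cH+\|u_1^\sharp-\nu^\sharp/2\|_\cH\le C\ve^2\jb t^{-a}.
\end{equation}
Now iii) follows from \eqref{low}, \eqref{lim} and \eqref{rem}. The linear solution is $e^{-it\cK}w^{-1/10}f_+$, with $\psi_+=\sqrt Z(\nu/2+iu_2)$ and $\Phi_+^\sharp=-E$ formed from it.

For ii), each of $u,\Phi,q,\dot q$ is the inverse Fourier transform of a multiplier of size $O(1/d)$ applied to $v$, up to an error controlled by \eqref{rem}. We use the same splitting and truncation. The discarded parts are $O(\ve\jb t^{-a})$ in $L^1(d\xi)$, and the remaining part decays by \eqref{disp}. \qed

\section{Examples}\label{s6}

In this section we prove Theorem \ref{T2}. The assumption on $e^2Z$ implies that
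\begin{equation}\label{nr}
\Omega(\xi_1)+\Omega(\xi_2)\ne\Omega(\xi_3),\qquad\xi_1,\xi_2,\xi_3\in\pi\Z^3,
\end{equation}
since equality would give a nontrivial quadratic equation for $\varpi^2/\pi^4$ with rational coefficients.

Put $\ka=M^{-1/2}$. We write $f\in\cS^k$ if $|\partial^jf|\le Cd^{k-|j|}$ for $|j|\le19$. All cutoffs in the construction are semialgebraic. The parameters are chosen in the order in which they appear, and $\ka$ is chosen last. Constants in $O(\ka)$ may depend on the small parameter $\ell$ below, while those in $O(\ell)$ do not.

\subsection{Construction of the density}

Let $e_1,\dots,e_6$ be unit vectors along the axes of a regular icosahedron. The matrices $e_i\otimes e_i$ form a basis of the symmetric matrices, and their sum is twice the identity.

For each of the seven nonzero points $h\in\pi\Z^3/\Gamma^*$ choose six representatives $\xi_{h,i}$ with directions close to $e_i$. We call them \emph{Bragg vectors}. We require that their lengths exceed $100$ and differ by at least $100$, and that no coordinate lies in $4\pi\Z$. Then every Bragg vector $\xi_0$ satisfies
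\begin{equation}\label{orth}
\xi\cdot\xi_0\ne0\qquad\text{for}\quad\xi\in\xi_0+\Gamma^*,\quad|\xi|=|\xi_0| .
\end{equation}
Otherwise $(\xi_0\pm\xi)/2\pi$ would be orthogonal integer vectors of squared length $|\xi_0/\pi|^2/2$. This number is either not an integer or is congruent to $3$ modulo $4$. In the latter case all coordinates of both vectors are odd, so they are not orthogonal.

In \eqref{w} take $A=\diag(a_1,a_2,a_3)$ close to the identity, and such that its quadratic form is not a multiple of the Euclidean one on any plane $\xi_0^\perp$. For small $\ell>0$ set
\[
\chi_h(h+\eta)^2=\frac12\,\frac{(\ell^2-|\eta|^2)_+^{40}}{(\ell^2-|\eta|^2)_+^{40}+(|\eta|^2-\ell^2/4)_+^{40}} .
\]
Complete these seven functions to a finite family $0\le\chi_l\in\cS^0$ with $\sum_l(\chi_l(\theta)^2+\chi_l(-\theta)^2)=1$ for $\theta\neq0$. Each added function is homogeneous of degree zero near $0$. Its support has diameter at most $1$ and meets its own reflection at most in $0$.

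Over each added support choose six continuous lifts $\xi_{l,i}(\theta)\in\theta+\Gamma^*$ with directions close to $e_i$. We require that the lengths of all lifts, including $\xi_{h,i}(h+\eta):=\xi_{h,i}+\eta$, exceed $50$ and differ by at least $50$.

Finally, let $\sigma_0$ be an even $C^{19}$ function supported in a small ball, with $\sigma_0(\xi)=eZ(1+|\xi|^2)$ near $0$. Put $\beta(\xi)=(|\xi|^4/4-\ka^2w^2)/(\Omega^2-\ka^2w^2)$, and define $c_{l,i}(\theta)$ by
\[
\sum_{i=1}^6c_{l,i}\,\beta(\xi_{l,i})\frac{\xi_{l,i}\otimes\xi_{l,i}}{|\xi_{l,i}|^2}
=1-\frac{\sigma_0(\theta)^2\beta(\theta)}{w(\theta)^2}\,\frac{\theta\otimes\theta}{|\theta|^2},\qquad \theta\in[-\pi,\pi]^3 .
\]
The right-hand side is close to the identity, so $c_{l,i}\ge c>0$. We set
\[
\hs=\sigma_0\ \text{ on }\supp\sigma_0,\qquad \hs(\pm\xi_{l,i}(\theta))=w(\theta)\chi_l(\theta)\sqrt{c_{l,i}(\theta)},
\]
and $\hs=0$ elsewhere. Then \eqref{sig}, C1 and C2 hold, and
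\begin{equation}\label{tune}
\sum_{\xi\in\theta+\Gamma^*}\beta(\xi)\,b(\xi)\otimes b(\xi)=\ka^2w(\theta)^2 .
\end{equation}

The function $\hs$ is subanalytic, and hence so are the dispersion relations in any bounded range. We shall use two facts from \cite{DM}. The first is the \L ojasiewicz inequality. The second is that the number of intervals of monotonicity and continuous differentiability is bounded in a subanalytic family of functions of one variable.

\subsection{The spectrum}

{\bf Phonons.} Eliminating the components $X_\xi$ from $K^2X=\ka^2w^2X$ leaves an equation for $X_\circ$, which holds identically by \eqref{tune}. So $\ka w$ is a triple eigenvalue of $K$.

\medskip\noindent{\bf Electrons.} As $\ka\to0$, the operator $K^2$ tends to $\diag(\Omega(\xi)^2)\oplus0$. For $\theta\ne0$ the coupled components have separated values of $\Omega$, except for the pairs $\pm\xi_0+\eta$, where $\xi_0$ is a Bragg vector and $|\eta|\le\ell$. We call these sets of momenta \emph{Bragg balls}.

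Outside the Bragg balls, analytic perturbation theory \cite{Kato} gives eigenvalues $\cE(\xi)=\Omega(\xi)+O(\ka^2)$. Their projections, and the phonon projection, lie in $\cS^0$. The eigenvalue $\cE(\xi)$ is even in each coupling $b(\xi')$ and equals $\Omega(\xi)$ if $b(\xi)=0$. Hence $\cE-\Omega$ is $O(\ka^2)$ in $\cS^2$ away from $\xi=0$. Near $\xi=0$, for the same reason,
\[
\cE^2=\Omega^2+\ka^2\sigma_0^2\varpi^2/\Omega^2+\ka^4(\mathrm{const}+\cS^2),\qquad\text{so}\qquad\Hess\cE\ge c(|\xi|^2+\ka^2).
\]
Extended by $\Omega$ into the Bragg balls, $\cE$ is therefore a uniformly convex $C^{1,1}$ function on $\R^3$.

\medskip\noindent{\bf Bragg pairs.} After multiplying $X_\circ$ by $i$, the matrix $K$ is real. On the spectral subspace of the pair $\pm\xi_0+\eta$ it reduces to
\begin{equation}\label{22}
\om_0+\begin{pmatrix}s&g\\g&-s\end{pmatrix},\qquad \om_0\pm s=\Omega(\xi_0\pm\eta)+O(\ka^2),\qquad g=\ka^2\chi_h^2\,k(\eta).
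\end{equation}
Indeed, the off-diagonal entry is odd in each of the two couplings. Its leading term is a nonzero multiple of $b(\xi_0+\eta)\cdot b(-\xi_0+\eta)$. So we may take $k>0$, with $k^{\pm1}$ and $\na k$ bounded independently of $\ell$. For $|\eta|<\ell/2$ all these functions are analytic in $(\eta,\ka)$, and $s(0)=0$ by symmetry.

Let $H=\Hess\Omega(\xi_0)$ and $v_0=\na\Omega(\xi_0)$. For $|\eta|=O(\ell)$ we have
\begin{equation}\label{B}
\begin{gathered}
\na\om_0=H\eta+O(|\eta|^2+\ka^2),\quad\Hess\om_0=H+O(\ell),\quad\na s=v_0+O(\ell),\quad\Hess s=O(\ell),\\
\|g\|_{C^2}=O(\ka^2),\qquad|\na g|^2\le C\ka^2g,\qquad|\partial^jg|\le Cg^{1-|j|/40}.
\end{gathered}
\end{equation}
Also $|\eta\cdot\xi_0|\le C(|s|+\ka^2)$. Put $R=\sqrt{s^2+g^2}$, $\rho=\pm R$ and $(s,g)=\rho\,(n_1,n_2)$. The eigenvalues and their velocities are
\begin{equation}\label{vel}
\cE=\om_0+\rho,\qquad v=\na\om_0+n_1\na s+n_2\na g .
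\end{equation}
We shall use the coordinates $(s,y)$, where $y$ is the projection of $\eta$ on $\xi_0^\perp$. In these coordinates
\begin{equation}\label{HR}
\Hess\rho=n_2\Hess g+\rho^{-1}(n_2\na s-n_1\na g)^{\otimes2},\qquad\text{so}\qquad\partial_y^2\rho=O(\ka^2).
\end{equation}

\subsection{The Regularity and Decay Conditions}

Let $S$ consist of $0$ and the curves $\{s=0,\ |\eta|=\ell\}$. Near a point at distance $r$ from such a curve, either $g\equiv0$ and the eigenvalues are $\om_0\pm s$, or $R\ge cr^{40}$. This gives the first part of C3. We shall see below that all Hessians are nondegenerate almost everywhere, so the second part follows from the \L ojasiewicz inequality. It remains to check C4.

\medskip\noindent{\bf Electrons outside the Bragg balls.} By uniform convexity and rescaling, the shell $d\sim r$ contributes $O(\min(r^3,t^{-3/2}))$. The dyadic sum is $O(t^{-3/2}\log t)$.

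\medskip\noindent{\bf Phonons} (compare \cite{Sch}). For $v=\na w$ we have
\begin{equation}\label{gw}
wv_j=a_j\sin\theta_j,\qquad w\Hess w=\diag(a_j\cos\theta_j)-v\otimes v,\qquad w^2=2\sum_j\Big(a_j\pm\sqrt{a_j^2-v_j^2w^2}\Big).
\end{equation}
The last equation has finitely many solutions $w$ for each $v$. So the critical points of $w-v\cdot\theta$ are isolated. The Hessian has rank at least two unless all three cosines vanish, and then the critical point has type $A_k$ by analyticity. If all cosines vanish, the cubic term on the kernel is proportional to $\sum a_j\phi_j^3$ on the plane $\sum a_j\phi_j=0$. For $A$ near the identity it has three distinct linear factors, so the type is $D_4$.

We apply Duistermaat's theorem \cite{Du}. Near such critical points in $\R^3$, oscillatory integrals are $O(t^{-1-1/(k+1)})$ and $O(t^{-7/6})$ respectively, uniformly under linear perturbations of the phase.

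Near $0$, the shell $d\sim r$ contributes $O(r^2t^{-1})$, because the limiting cone has a Hessian of rank two. It also contributes $O(r^{-C}t^{-3/2})$, because \eqref{gw} gives $|\det\Hess w|\sim r^{-1}$. Summing the minimum of the two bounds gives C4.

\medskip\noindent{\bf Bragg pairs.} Put $x=tv$. Suppose first that $|v|\ge C$, with $C$ large and independent of $\ell$. Cut off the matrix \eqref{22} at unit scale, and truncate smoothly the Fourier transforms of this matrix and of the amplitude at radius $t^{1/2}$. The error is $O(t^{-2})$. Shifting $\eta$ by $it^{-1/2}v/|v|$ then bounds the integral by $Ce^{-t^{1/2}}$.

For $|v|\le C$ the phase is $F+\rho$, where $F=\om_0-v\cdot\eta$ is uniformly convex in $(s,y)$. Consider the region $|s|\sim r$. By \eqref{B} and \eqref{HR}, the phase is uniformly convex in $y$. Its $y$-derivatives up to order ten are bounded, and those of the amplitude are $O(r^{-1/4})$. So this region contributes $O(r^{3/4}t^{-1})$.

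Let $\phi(s)$ be the critical value in $y$, and put $\mu=g^2/R^3$. By \eqref{HR},
\[
\phi''=F_*\pm\mu+O(\ka)(1+\mu),\qquad F_*\sim1 .
\]
Thus $|\phi''|\ge c$ unless $\mu\sim1$. In the latter case $g\sim R^{3/2}$, so $R$ is small and $R\sim|s|$. The derivative $\partial_s^3R$ contains the term $-3g^2s/R^5$, of size $1/R$. Every other term in the third derivatives of $R$ involves a derivative of $g$, and is $O(R^{-1/2})$ by \eqref{B}. Hence $|\phi'''|\ge c$.

In particular the degenerate points are folds, and they form a null set. By stationary phase in $y$ and van der Corput's lemma, the region $|s|\sim r$ contributes $O(r^{-C}t^{-4/3})$. Summing the minimum of the two bounds completes the proof of C4.

\subsection{The Resonance Condition}

Fix $\Lambda$; the number $\de$ is chosen after all other parameters. Put $\epsilon=|J|$. Integrating along coordinate lines and using subanalyticity, we obtain for every ball $Q$ of radius $r$
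\begin{equation}\label{ball}
\mes\{\eta\in Q:\Theta\in J,\ |\na\Theta|\ge\lambda\}\le C\epsilon r^2/\lambda .
\end{equation}
So the part of $\cN_r$ where $|\na\Theta|\ge\sqrt r$ contributes $O(\epsilon\sqrt r)$, and it suffices to prove \eqref{Rb} for the set $|\na\Theta|\le r$. Moreover, \eqref{ball} gives both \eqref{Ra} and \eqref{Rb} on any set where $|\na\Theta|\ge c\uo$. We call such a set \emph{transversal}.

Phonon frequencies are $O(\ka)$, and electron frequencies exceed $\varpi/2$ in modulus. Hence there are four cases.

\medskip\noindent{\bf 1. Three phonons.}
The function $w(\theta-\theta')$ is the distance between two points of a sphere in $\mathbb C^3$. So the triangle inequality for $w$ is strict for three distinct points. Also $A^{-1}\na w\cdot\na w<1$ for $\theta\neq0$, and this quantity tends to $1$ at $0$. By compactness, for small $\de$ we have transversality unless $\theta$, $\eta$ and $\theta-\eta$ are all small.

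In that case parametrize the surface $w(\eta)=z$ by $2\sin(\eta_j/2)=zn_j$ with $An\cdot n=1$. On this surface
\begin{align*}
w(\theta-\eta)^2&=w(\theta)^2+z^2-2\sum_j a_j\big[\sin\theta_j\sin\eta_j+(1-\cos\theta_j)(1-\cos\eta_j)\big]\\
&=\mathrm{const}-2z|\theta|\big(An\cdot\theta/|\theta|+o(1)\big),
\end{align*}
where the error is small in $C^2$. So $\Theta\in J$ holds on a set of $n$ of area $O(\epsilon/(z|\theta|))$. Integrating with $z^2dz$ gives \eqref{Ra}.

Near $0$ the last equation in \eqref{gw} reads $\sum2v_j^2/(a_j+(a_j^2-v_j^2w^2)^{1/2})=1$. It makes $w^2$ a Lipschitz function of $v$, so the inverse of $\na w$ is H\"older continuous with exponent $1/2$. Hence $|\na\Theta|\le r$ implies $|\theta|\le C\sqrt r$ or $|\eta-\theta/2|\le C\sqrt r$. This gives \eqref{Rb}.

\medskip\noindent{\bf 2. Two electrons produce a phonon.}
Here $\Theta=\cE'-\cE$ is the difference of two electron eigenvalues whose quasimomenta differ by $\theta$, and $\na\Theta=v'-v$. Moreover, $|\cE'-\cE|\le C\ka d(\theta)$. We claim that $|v'-v|\ge cd(\theta)$, which gives transversality.

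Outside the Bragg balls the claim follows from convexity. Let one state lie in a Bragg ball, and let $|v'-v|\le\ell$. Then both velocities are within $O(\ell)$ of the segment $[-v_0,v_0]$, and both energies are within $O(\ell)$ of $\Omega(\xi_0)$. So both states are given by \eqref{vel}, at points $\eta,\eta'=O(\ell)$ with $\eta'-\eta=\theta$.

Suppose that $|\cE'-\cE|+|v'-v|\le\ell^2|\theta|$, and put $\Delta_i=n_i'-n_i$. By \eqref{B},
\begin{equation}\label{c2}
H\theta+\Delta_1\na s+\Delta_2\na g=O(\ell|\theta|),\qquad\rho'-\rho=O(\ell|\theta|).
\end{equation}
If $|\Delta_2\na g|\le\sqrt\ell\,|\theta|$, then $|\Delta_1|\sim|\theta|$, and the scalar product of \eqref{c2} with $\theta$ gives $|s'-s|\ge c|\theta|$. But $s'-s=(\rho'-\rho)n_1'+\rho\Delta_1=O(\ell|\theta|)$. Hence
\begin{equation}\label{c3}
|\Delta_2\na g|>\sqrt\ell\,|\theta| .
\end{equation}

Let $\rho,\rho'$ have the same sign. By \eqref{c2} and \eqref{c3}, $|\Delta_1|\le C\ell^{-1/2}|\Delta_2\na g|$. Since $(n_2+n_2')\Delta_2=-(n_1+n_1')\Delta_1$, we get $g/R\le C\ell^{-1/2}|\na g|$. Therefore $|\na g|/R=O(\ka^2)$ by \eqref{B}. Also $\rho\Delta_2=g'-g-(\rho'-\rho)n_2'=O(|\theta|)$. So $|\Delta_2\na g|=O(\ka^2|\theta|)$, contradicting \eqref{c3}.

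Now let $\rho<0<\rho'$. Then $\Delta_2\ge0$ and $R+R'=O(\ell|\theta|)$, while $|\theta|=O(\ka^2)$ by \eqref{c3}. Hence $\theta\cdot\xi_0=O(\ell|\theta|)$ and $\eta\cdot\xi_0=O(\ka^2)$. Since $\chi_h$ is radial and nonincreasing,
\[
\Delta_2\na g=-\lambda\eta+O(\ell|\theta|),\qquad\lambda\ge0 .
\]
By \eqref{c3} we have $\lambda>0$, so $|\eta|\ge\ell/2$. As $\xi_0$ is an eigenvector of $H$, the component of \eqref{c2} along $\xi_0$ gives $\Delta_1=O(\ell|\theta|+\ka^2\lambda)$. Therefore $H\theta=\lambda\eta+O(\ell|\theta|+\ka^2\lambda)$, and
\[
\cE'-\cE\ge\om_0(\eta')-\om_0(\eta)=H\theta\cdot\eta+O(\ell^2|\theta|)\ge c\ell|\theta| .
\]
This is again a contradiction, and the claim is proved.

\medskip\noindent{\bf 3. An electron and a phonon produce an electron.}
We may take $\Theta=\cE(\theta-\eta)\pm\ka w(\eta)$. Near $\eta=0$ we use the coordinates $\eta=zn$ with $z\ge0$ and $An\cdot n=1$. Both $w/z$ and $\na w=An+O(z^2)$ are analytic in $(z,n)$.

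If $|\na\Theta|\le\ka$, the electron velocity is $O(\ka)$. Then either the electron has momentum $\xi=O(\ka^{1/3})$, or by \eqref{vel} it lies within $O(\ka)$ of the centre of a Bragg ball, with $n_1=O(\ka)$. By compactness it suffices to examine neighbourhoods of the points where $\na\Theta=0$ and $\Theta=\om$, including those with $z=0$.

We shall show that at such a point $\na\cE$ has a smooth local inverse $\zeta$, and that the map
\[
\Xi=\eta+\zeta(\pm\ka\na w(\eta))
\]
has \emph{finite type}. This means that in local coordinates $\Xi=(x_1,x_2,\phi(x))$ with $\partial_3^k\phi\ne0$ for some $k\ge1$.

This suffices. Indeed, $|\na\Theta|\sim|\Xi-\theta|$, so the set $|\na\Theta|\le r$ is covered by boundedly many balls of radius $Cr^{1/k}$. If $\eta\neq0$, then $\Hess\Theta$ has rank at least two. We slice by parallel planes on which it is nondegenerate, and each slice of $\{\Theta\in J\}$ has area $O(\epsilon\log(2/\epsilon))$. If $z=0$, then $\Theta=\cE(\theta)+z(\pm\ka-\na\cE(\theta)\cdot n+O(z))$ with $\na\cE\ne0$, so for fixed $z$ the set of $n$ has area $O(\epsilon/z)$. In both cases \eqref{Ra} and \eqref{Rb} follow.

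\smallskip\noindent\emph{Small momentum.} The outgoing energy is $\varpi+O(\ka)$. So it equals $\cE(\xi+\eta)$ with $\eta$ small. Hence $|\na\cE(\xi)|\sim\ka$ and $|\xi|\sim\ka^{1/3}$. Moreover,
\[
c|\xi|^2|\eta|^2\le\cE(\xi+\eta)-\cE(\xi)-\eta\cdot\na\cE(\xi)=\pm\ka(w-\eta\cdot\na w)=O(\ka|\eta|^3),
\]
which forces $z=0$. There the differential of $\Xi$ is $\dot zn\pm\ka(\Hess\cE)^{-1}A\dot n$, with $An\cdot\dot n=0$. It is invertible because $\Hess\cE>0$.

\smallskip\noindent\emph{The centre of a Bragg ball.} The velocity \eqref{vel} is analytic in $(s/\ka^2,y,\ka)$, and its differential in $(s/\ka^2,y)$ is invertible at the origin. So $\zeta(v)$ is analytic in $(v,\ka)$, and $\zeta(0)=0$ by symmetry. At $\ka=0$ its differential at $0$ is $c_0P_\perp$, where $c_0>0$ and $P_\perp$ is the projection on $\xi_0^\perp$.

If $d(\eta)\ge C\ka$, then $D\Xi=1+O(\ka/d(\eta))$ is invertible. Otherwise replace $z$ by $\ka z$. As $\ka\to0$ we have, with all derivatives,
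\[
\ka^{-1}\Xi\to\Xi_0(z,n)=(z+A_0)n,\qquad A_0=\pm c_0P_\perp A .
\]
The matrix $A_0$ is symmetric for the scalar product defined by $A$, and has simple eigenvalues. So the equation $(z+A_0)n=\xi$ has finitely many solutions with $An\cdot n=1$. Since $\Xi_0$ is analytic, it has finite type wherever its corank is at most one, and this property is stable under perturbation.

For $A=1$, the equations $\dot zn+(z+A_0)\dot n=0$, $n\cdot\dot n=0$ show that corank two occurs only for $z=c_0$ and $n=\pm\xi_0/|\xi_0|$. So for $A$ close to $1$ it can occur only where $\Xi_0$ is close to $\pm c_0\xi_0/|\xi_0|$. On the other hand, $\Theta=\om$ requires $\Omega(\xi+\Xi)=\Omega(\xi_0)+O(\ka^2)$ for some $\xi\in\xi_0+\Gamma^*$. This implies $|\xi|=|\xi_0|$ and $\xi\cdot\Xi_0=O(\ka)$. By \eqref{orth}, the points of corank two are therefore not resonant.

\medskip\noindent{\bf 4. Three electrons.}
Let both incoming momenta lie outside the Bragg balls. For opposite signs, their energies differ by at least $c$, and convexity gives transversality. For equal signs $\pm\Theta$ is uniformly convex. So $\{|\na\Theta|\le r\}$ has diameter $O(r)$, and a dyadic sum of \eqref{ball} gives the bound $C\epsilon r$. If $d(\eta)$ and $\na\Theta$ are both small, the two momenta are close to one point of $\Gamma^*$. This is excluded by \eqref{nr}, since $\cE=\Omega$ on $\Gamma^*\setminus0$ and $\cE(0)=\varpi+O(\ka^2)$. Thus \eqref{Ra} holds as well.

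Finally, let the first momentum lie in a Bragg ball, and let $|\na\Theta|\le\ell$ at some point with $\Theta\in J$. By \eqref{nr}, the second momentum $\xi$ stays at a distance from $\pi\Z^3$ which is independent of $\ell$. By \eqref{vel}, $\na\Omega(\xi)=\pm n_1v_0+O(\ell)$. So $\xi$ is close to the segment $[-\xi_0,\xi_0]$ but not to its ends, and $|n_1|\le1-c$ wherever $|\na\Theta|\le\ell$.

Throughout the ball we have $\pm\Theta=F+\rho$ with $F=\om_0\pm\cE(\xi)$. The Hessian of $F$ is definite on $\xi_0^\perp$, because $|\na\Omega(\xi)|/|\xi|$ is strictly increasing in $|\xi|$. By \eqref{HR}, each slice $s=\mathrm{const}$ of $\{\Theta\in J\}$ has area $O(\epsilon)$. This gives \eqref{Ra}, since both momenta stay away from $\Gamma^*$.

For \eqref{Rb}, take two points with $|\na\Theta|\le r\le\ell$ and the same sign of $\rho$. Let $\vartheta$ be their difference. Since $|n_2|,|n_2'|\ge c$, we have $|\Delta_2|\le C|\Delta_1|$, and so
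\[
(\Hess F)\vartheta+\Delta_1\na s=O(r+\ell|\vartheta|+\ka^2|\Delta_1|).
\]
Thus $\Delta_1=O(r+|\vartheta|)$. From $s=gn_1/n_2$ we get $s'-s=O(\ka^2)(r+|\vartheta|)$. The scalar product of the last displayed equation with $\vartheta$ now gives $|\vartheta|\le Cr$. Hence only slices from intervals of length $O(r)$ contribute, and \eqref{Rb} follows. This completes the proof of Theorem \ref{T2}. \qed

\end{document}
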